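\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

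\title{Entangled Ergodic Averages without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisner and Kunszenti-Kov\'acs proved that the entangled averages
\[
\frac1{N^k}\sum_{n_1,\dots,n_k=1}^N T_m^{n_{\alpha(m)}}A_{m-1}\cdots A_1T_1^{n_{\alpha(1)}}
\]
converge strongly if each $A_j$ is compact on the orbits of $T_j$. We determine all von Neumann algebras and partitions $\alpha$ for which this hypothesis can be omitted. For finite algebras not of type I, these are exactly the partitions avoiding the patterns $1111$ and $121212$. For such partitions we prove convergence in an arbitrary von Neumann algebra under a weak compactness condition in the predual, which cannot be relaxed. We also weaken the hypothesis for all partitions on all Banach spaces. As an application we solve two problems of Austin, Eisner and Tao on non-commutative multiple ergodic averages.
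\end{abstract}

\maketitle

\section{Introduction}

The mean ergodic theorem controls the averages of the powers of one operator. It no longer applies when an exponent occurs several times in a product of non-commuting operators. Given a surjection $\alpha:\{1,\dots,m\}\to\{1,\dots,k\}$, regarded as a partition, and bounded operators $T_1,\dots,T_m$, $A_1,\dots,A_{m-1}$ on a complex Banach space $X$, consider the entangled ergodic averages
\begin{equation}\label{eq:ent}
\E_N\, T_m^{n_{\alpha(m)}}A_{m-1}T_{m-1}^{n_{\alpha(m-1)}}\cdots A_1T_1^{n_{\alpha(1)}}.
\end{equation}
Throughout, $\E_N$ is the average over $\bn=(n_1,\dots,n_k)\in\{1,\dots,N\}^k$.

These averages go back to Accardi, Hashimoto, Obata \cite{AHO}. Liebscher \cite{L} and Fidaleo \cite{F1,F2} treated the case where all $T_j$ equal one unitary, mainly when this unitary is almost periodic or the $A_j$ are compact. Eisner and Kunszenti-Kov\'acs \cite[Theorem 3]{EK} unified these cases. They proved strong convergence for every $\alpha$ under two hypotheses.
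\begin{itemize}
\item[(A1)] The orbits of $T_1,\dots,T_{m-1}$ are relatively weakly compact, $T_m$ is power bounded, and $\lambda T_m$ is mean ergodic whenever $|\lambda|=1$.
\item[(A2)] For $j<m$ and $x\in X$, the set $\{A_jT_j^nx:n\in\N\}$ is relatively compact.
\end{itemize}
On a Hilbert space, (A1) only says that the $T_j$ are power bounded. The real restriction is (A2): for $A_j=1$ and unitary $T_j$ it forces pure point spectrum. The later polynomial \cite{K1} and pointwise \cite{EK2,K2,K3} versions all keep a hypothesis of this kind.

We replace (A2) by a condition that takes into account an algebra containing the operators. Let $\M$ be a von Neumann algebra and $A,T\in\M$, with $T$ power bounded. We call $(A,T)$ \emph{$\M$-tight} if, for every $\omega\in\M_*$, the functionals
\begin{equation}\label{eq:tight}
b\mapsto\frac1N\sum_{n=1}^N\omega(T^{*n}A^*bAT^n),\qquad N\in\N,
\end{equation}
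form a relatively weakly compact subset of $\M_*$. Our hypothesis is the following.
\begin{itemize}
\item[(A2$_\M$)] All $T_j$ and $A_j$ lie in $\M$, and $(A_j,T_j)$ is $\M$-tight for $j<m$.
\end{itemize}
For operators in $\M$ this follows from (A2), and \emph{it holds automatically if $\M$ is finite}, see Lemma \ref{lem:examples}. Call a word \emph{admissible} if it has no subsequence $iiii$ and no subsequence $ijijij$ with $i\ne j$. Call $\alpha$ admissible if the word $\alpha(m)\dots\alpha(1)$ is. For instance, all pair partitions are admissible. We prove the following.
\begin{itemize}
\item For admissible $\alpha$ and power bounded $T_j$, (A2$_\M$) implies strong convergence of \eqref{eq:ent} (Theorem \ref{thm:main}).
\item For every other $\alpha$, the averages can diverge for unitaries in the hyperfinite $\mathrm{II}_1$ factor (Theorem \ref{thm:counter}). This leads to the complete list of pairs $(\M,\alpha)$ for which (A2) can be omitted (Theorem \ref{thm:class}).
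\item For every $\alpha$ and every Banach space, (A2) can be weakened to an averaged condition, which on a Hilbert space $H$ is (A2$_{\LL(H)}$) (Theorem \ref{thm:banach}). This part is elementary.
\item The averages $\frac1N\sum_{n\le N}\beta^n(a)\gamma^n(b)$ converge strongly for any commuting automorphisms $\beta,\gamma$ preserving a faithful normal state (Corollary \ref{cor:mult}). This solves two problems of Austin, Eisner, Tao \cite{AET}.
\end{itemize}
A precursor is Radin's theorem \cite{R} that $\M$ is finite if and only if the averages of $u^nau^{-n}$ converge weakly for all $a\in\M$ and all unitaries $u\in\M$.

Section \ref{sec:state} deals with unitaries preserving a state, and Section \ref{sec:general} reduces the general case to this one. The counterexamples are built in Section \ref{sec:counter}. Sections \ref{sec:mult} and \ref{sec:cont} concern multiple ergodic averages and continuous time.

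We first observe that tightness is already forced by the simplest entangled averages.

\begin{proposition}\label{prop:nec}
Let $A,T\in\M$, with $T$ power bounded. If $\frac1N\sum_{n=1}^NT^{*n}BAT^n$ converges weakly for every $B\in\M$, then $(A,T)$ is $\M$-tight.
\end{proposition}

\begin{proof}
Taking $B=A^*b$ shows that \eqref{eq:tight} is a weak Cauchy sequence, and $\M_*$ is weakly sequentially complete \cite[Corollary III.5.2]{T}.
\end{proof}

Tightness passes from $(A,T)$ to $(BA,T)$, as does (A2). Hence it is the weakest condition on the pairs $(A_j,T_j)$ that has this stability property and makes Theorem \ref{thm:main} true.

\section{The state-preserving case}\label{sec:state}

Our induction enlarges the algebra at each step, so we work in an algebraic setting.

\begin{definition}
A \emph{KMS algebra} $(\A,\ph,\kappa)$ consists of a unital $*$-subalgebra $\A$ of a $C^*$-algebra, the restriction $\ph$ of a state, and a unital algebra homomorphism $\kappa:\A\to\A$ such that
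\begin{equation}\label{eq:kms}
\ph(ab)=\ph(b\kappa(a))\qquad(a,b\in\A).
\end{equation}
Let $\U(\A)$ be the group of unitaries $u\in\A$ with $\kappa(u)=u$. For a word $w=i_1\dots i_p$ in the letters $1,\dots,k$, a \emph{monomial of type $w$} is a function
\[
W:\Z^k\to\A,\qquad W(\bn)=a_0u_1^{n_{i_1}}a_1\cdots u_p^{n_{i_p}}a_p,
\]
with $a_l\in\A$ and $u_l\in\U(\A)$. We write $\Omega$ for the cyclic vector in the GNS space of $\ph$.
\end{definition}

The basic example is a trace, with $\kappa=\mathrm{id}$.

\begin{theorem}\label{thm:kms}
If $W$ is a monomial of admissible type over a KMS algebra, then $\E_NW(\bn)\Omega$ converges in norm.
\end{theorem}

We begin with the combinatorics. Two letters $i\neq j$ \emph{cross} in a word if $ijij$ or $jiji$ is a subsequence. Crossing and admissibility are unaffected by cyclic rotation of the word.

\begin{lemma}\label{lem:words}
Every non-empty admissible word has a rotation of one of the following forms, where $i,j$ are letters and $y,z$ are words:
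\begin{itemize}
\item[(a)] $z\,i$, where $z$ does not contain $i$;
\item[(b)] $i\,z\,i$;
\item[(c)] $j\,y\,z\,i$, where $y$ contains $i$ but not $j$, and $z$ contains $j$ but not $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (a) and (b) are impossible. Then every letter of the word occurs at least twice, and cyclic neighbours are different. Among all rotations of the form $i\,x_1\dots x_p\,i\,R$, with $i,x_l$ letters and $R$ a word, choose one with $p$ minimal. Then $p\ge1$, the letters $i,x_1,\dots,x_p$ are distinct, and each $x_l$ occurs in $R$. In each case below we display a rotation as two letters followed by $|\,y\,|\,z$. Moving its first letter to the end gives (c).

If $i$ does not occur in $R$, take $i\,x_1\,|\,x_2\dots x_p\,i\,|\,R$. Otherwise $R=R_1\,i\,R_2$. By admissibility, $i$ occurs in neither of $R_1,R_2$, and each $x_l$ occurs in exactly one of them. If $x_1$ occurs in $R_2$, take
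\[
i\,x_1\,|\,x_2\dots x_p\,i\,R_1\,i\,|\,R_2.
\]
If $x_p$ occurs in $R_1$, take
\[
x_p\,i\,|\,R_1\,|\,i\,R_2\,i\,x_1\dots x_{p-1}.
\]
In the remaining case there is an $l$ with $x_l$ in $R_1$ and $x_{l+1}$ in $R_2$, and we take
\[
x_l\,x_{l+1}\,|\,x_{l+2}\dots x_p\,i\,R_1\,|\,i\,R_2\,i\,x_1\dots x_{l-1}.\qedhere
\]
\end{proof}

Let $\B$ be the linear span of all monomials $\Z^k\to\A$. It is a translation invariant $*$-algebra of bounded functions, and it contains $\A$ as the constants. Let $e_1,\dots,e_k$ be the standard basis of $\Z^k$.

\begin{lemma}\label{lem:ext}
For every invariant mean $\rho$ on $\Z^k$ there are a KMS algebra $(\hat\A,\hat\ph,\hat\kappa)$ containing $\B$ and commuting $S_1,\dots,S_k\in\U(\hat\A)$ such that
\[
\hat\ph(\xi)=\rho(\ph\circ\xi),\qquad\hat\kappa(\xi)=\kappa\circ\xi,\qquad S_i\xi S_i^{-1}=\xi(\cdot-e_i)\qquad(\xi\in\B).
\]
In particular, the $S_i$ commute with $\A$.
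\end{lemma}

\begin{proof}
Let $\hat\A$ consist of the finite sums $\sum_g\xi_gS^g$, $\xi_g\in\B$, in the reduced crossed product of the closure of $\B$ by $\Z^k$. Put $\hat\ph(\sum\xi_gS^g)=\rho(\ph\circ\xi_0)$ and $\hat\kappa(\xi S^g)=(\kappa\circ\xi)S^g$. Then $\hat\ph$ is the restriction of a state and $\hat\kappa$ is a homomorphism. For $a=\xi S^g$ and $b=\eta S^h$, both sides of \eqref{eq:kms} vanish unless $h=-g$. In that case they are
\[
\rho_\br\,\ph\big(\xi(\br)\eta(\br-g)\big)\quad\text{and}\quad\rho_\br\,\ph\big(\eta(\br)\kappa(\xi(\br+g))\big),
\]
where the subscript indicates the variable being averaged. These agree by \eqref{eq:kms} for $\ph$ and the invariance of $\rho$.
\end{proof}

A bounded function on $\Z^k$ is \emph{almost convergent} if all invariant means give it the same value. The next proof tests an average against its own weak limits and realises these limits in an extension. Both devices come from the theory of commutative multiple ergodic averages, see Walsh \cite{W} and Austin \cite{Au}.

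\begin{proposition}\label{prop:ac}
If $W$ is a monomial of admissible type over a KMS algebra, then $\bn\mapsto\ph(W(\bn))$ is almost convergent.
\end{proposition}

\begin{proof}
Define the complexity of a word as its length plus the number of crossing pairs of letters. We use induction on the complexity of the type, for all KMS algebras at once. The empty word is trivial.

By \eqref{eq:kms} we can write $\ph(W(\bn))=\ph(aG(\bn))$, where $a\in\A$, the monomial $G$ begins and ends with a power of a unitary, and the type of $G$ is as in Lemma \ref{lem:words}. For an invariant mean $\rho$, define a vector $D_\rho$ in the GNS space by $\langle x,D_\rho\rangle=\rho_\br\langle x,G(\br)\Omega\rangle$. It suffices to prove that, for every $\rho$,
\[
f_\rho(\bn):=\langle G(\bn)\Omega,D_\rho\rangle=\rho_\br\,\ph\big(G(\br)^*G(\bn)\big)
\]
is almost convergent. Indeed, then $\langle D_\mu-D_\nu,D_\rho\rangle=0$ for all invariant means $\mu,\nu,\rho$. Taking $\rho=\mu$ and $\rho=\nu$ gives $D_\mu=D_\nu$, so $\mu(\ph\circ W)=\langle D_\mu,a^*\Omega\rangle$ is independent of $\mu$. Fix $\rho$ and apply Lemma \ref{lem:ext}.

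\emph{Cases} (a) \emph{and} (b). Here
\[
G(\bn)=v^{n_i}Y(\bn)\,t^{n_i}Z(\bn)\,u^{n_i},
\]
with $u,v,t\in\U(\A)$ and monomials $Y,Z$ whose types do not contain $i$. We take $t=1$ if $i$ occurs twice, and $t=v=1$ if it occurs once. Put
\[
\xi(\br)=u^{-r_i}Z(\br)^*t^{-r_i},\qquad\eta(\br)=Y(\br)^*v^{-r_i}.
\]
Then $u^{n_i}G(\br+n_ie_i)^*v^{n_i}=\xi(\br)t^{-n_i}\eta(\br)$. In the formula for $f_\rho$, move $u^{n_i}$ to the front by \eqref{eq:kms} and translate $\br$ by $n_ie_i$. This gives
\[
f_\rho(\bn)=\hat\ph\big(\xi\,t^{-n_i}\eta\,Y(\bn)\,t^{n_i}Z(\bn)\big),
\]
where $Y(\bn),Z(\bn)$ are regarded as constants in $\B$. The argument of $\hat\ph$ is a monomial over $\hat\A$. Its type arises from that of $G$ by deleting the last letter if $i$ occurs three times, and by deleting every $i$ otherwise. The induction hypothesis applies.

\emph{Case} (c). Here $G(\bn)=v^{n_j}Y(\bn)Z(\bn)u^{n_i}$, with $Y,Z$ of types $y,z$. Put
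\[
\xi(\br)=u^{-r_i}Z(\br)^*,\qquad\eta(\br)=Y(\br)^*v^{-r_j}.
\]
Since $Z(\br)$ is independent of $r_i$ and $Y(\br)$ is independent of $r_j$, we have $u^n\xi=S_i^n\xi S_i^{-n}$ and $\eta v^n=S_j^n\eta S_j^{-n}$ for $n\in\Z$. Hence
\begin{align*}
f_\rho(\bn)&=\hat\ph\big(u^{n_i}\xi\,\eta\,v^{n_j}Y(\bn)Z(\bn)\big)\\
&=\hat\ph\big(S_i^{n_i}\xi S_i^{-n_i}S_j^{n_j}\eta S_j^{-n_j}Y(\bn)Z(\bn)\big)\\
&=\hat\ph\big(\xi\,S_j^{n_j}S_i^{-n_i}\eta\,[S_i^{n_i}Y(\bn)]\,[S_j^{-n_j}Z(\bn)]\big).
\end{align*}
As $S_i$ commutes with $\A$ and $y$ contains $i$, the factor $S_i^{n_i}$ can be absorbed into one of the unitary powers of $Y$. So the first bracket is a monomial of type $y$. Likewise the second has type $z$.

The whole product thus has type $j\,i\,y\,z$, while the type of $G$ is a rotation of $i\,j\,y\,z$. The letters $i,j$ cross in the latter word but not in the former, and the subword formed by any other pair of letters is the same in both. So $j\,i\,y\,z$ is admissible and has smaller complexity, and the induction hypothesis applies.
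\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kms}]
The function $(\bn,\bn')\mapsto W(\bn')^*W(\bn)$ is a monomial on $\Z^{2k}$. Its type is a concatenation of two admissible words on disjoint alphabets, so it is admissible. As $N,N'\to\infty$, every cluster point of the averages over $\{1,\dots,N\}^k\times\{1,\dots,N'\}^k$ is an invariant mean. By Proposition \ref{prop:ac}, $\langle\E_NW\Omega,\E_{N'}W\Omega\rangle$ therefore has a limit as $N,N'\to\infty$. Hence $(\E_NW\Omega)$ is a Cauchy sequence.
\end{proof}

\section{The general case}\label{sec:general}

We use standard facts on von Neumann algebras from \cite{T}. For a vector $x$ in a representation of $\M$, write $\omega_x(b)=\langle bx,x\rangle$. A positive functional $\omega$ is \emph{$T$-invariant} if $\omega(T^*bT)=\omega(b)$ for all $b$.

Tightness means that every weak$^*$ cluster point of \eqref{eq:tight} in $\M^*$ is normal. The $\omega\in\M_*$ with this property form a closed subspace, so it suffices to test a set with dense span, for example the vector functionals. Tightness passes to von Neumann subalgebras containing $A$ and $T$, and to images under normal representations. Recall also that a positive functional dominated by a normal one is normal.

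\begin{lemma}\label{lem:examples}
Let $A,T\in\M\subset\LL(H)$, with $T$ power bounded. Each of the following implies that $(A,T)$ is $\M$-tight:
\begin{itemize}
\item[(a)] $\{AT^nx:n\in\N\}$ is relatively compact for every $x\in H$;
\item[(b)] $\M$ is finite;
\item[(c)] $\M$ has a faithful normal $T$-invariant state.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The functionals $\omega_{AT^nx}$ have a norm compact closed convex hull.

(b) The functionals $\omega=\tau(c^*\cdot c)$, with $\tau$ a finite normal trace and $c\in\M$, separate points and so have dense span. For $b\geq0$ we have $\omega(a^*ba)\le\|ac\|^2\tau(b)$. So all functionals \eqref{eq:tight} are dominated by one multiple of $\tau$.

(c) In the GNS representation of the state, $\M'\Omega$ is dense. For $b'\in\M'$ we have $\omega_{AT^nb'\Omega}\le\|b'\|^2\omega_{AT^n\Omega}=\|b'\|^2\omega_{A\Omega}$.
\end{proof}

In the next two lemmas $\M_*$ is separable. For power bounded $T\in\M$, let $s(T)$ be the supremum of the supports of the normal $T$-invariant positive functionals. Taking a countable sum shows that $s(T)$ is itself the support of such a functional, possibly zero. This is the projection familiar from Neveu's decomposition.

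\begin{lemma}\label{lem:support}
Let $s=s(T)$. Then $(Ts)^n=T^ns$ for $n\geq1$, and $(1,Ts)$ is $\M$-tight. If $\|T\|\le1$, then $s$ commutes with $T$, and $Ts+1-s$ is a unitary with a faithful normal invariant state.
\end{lemma}

\begin{proof}
Let $\omega$ be normal and $T$-invariant with support $s$. From $\omega(T^*(1-s)T)=0$ we get $(1-s)Ts=0$, so $(Ts)^n=T^ns$. In the standard representation, $\omega=\omega_\zeta$ for some $\zeta$, and $\M'\zeta$ is dense in the range of $s$. Tightness follows from $\omega_{T^nb'\zeta}\le\|b'\|^2\omega$ for $b'\in\M'$.

If $\|T\|\le1$, then $\omega(1-T^*T)=0$ gives $T^*Ts=s$. So $p=TsT^*$ is a projection below $s$ with $\omega(p)=\omega(T^*pT)=\omega(s)$, whence $p=s$. Thus $Ts$ is a unitary of $s\M s$, and $sT=TsT^*T=Ts$. For any faithful normal state $\psi$, the functional $\omega+\psi((1-s)\cdot(1-s))$ is faithful and invariant under $Ts+1-s$.
\end{proof}

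Let $\M$ act normally on a Hilbert space $H$, and let $\mu$ be a convex combination of weak$^*$ cluster points of $(\E_N)$ in $\ell^\infty(\N^k)^*$. Let $\K$ be the Hilbert space obtained from the bounded functions $y:\N^k\to H$ by separation and completion in the seminorm
\[
\|y\|_\K=\big(\mu_\bn\|y(\bn)\|^2\big)^{1/2}.
\]
The algebra $\M$ acts pointwise on $\K$, in general not normally. The shifts $\theta_iy=y(\cdot+e_i)$ are unitaries commuting with this action. Put
\[
\K_0=\{y\in\K:\ \omega_y\text{ is normal on }\M\}.
\]
This is a closed subspace, since $\omega_{y+z}\le2\omega_y+2\omega_z$. It is invariant under $\M$ and the $\theta_i^{\pm1}$, so the orthogonal projection $P$ onto $\K_0$ commutes with all of these. If $(A,T)$ is tight, then $\bn\mapsto AT^{n_i}x$ belongs to $\K_0$ for every $x\in H$. Moreover,
\begin{equation}\label{eq:supp}
y\in\K_0\ \text{ and }\ Ty\in\{\theta_iy,\theta_i^{-1}y\}\quad\Longrightarrow\quad s(T)y=y,
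\end{equation}
because $\omega_y$ is then normal and $T$-invariant.

The next lemma replaces $T$ by a state-preserving unitary. The operator $V$ in its proof is a variant of the isometric asymptote of Sz.-Nagy and K\'erchy \cite{Ke}.

\begin{lemma}\label{lem:approx}
Let $(A,T)$ be $\M$-tight. There is a unitary $U\in\M$ with a faithful normal invariant state such that, for all $H$, $\mu$, $i$ and $x\in H$, the function $\bn\mapsto AT^{n_i}x$ is a limit in $\K$ of functions $\bn\mapsto BU^{n_i}Cx$ with $B,C\in\M$.
\end{lemma}

\begin{proof}
Fix a Banach limit $\operatorname{LIM}$ and define $Q\in\M_+$ by
\[
\omega(Q)=\operatorname{LIM}_l\,\omega(T^{*l}A^*AT^l)\qquad(\omega\in\M_*).
\]
Then $T^*QT=Q$, so polar decomposition gives a partial isometry $V\in\M$ with $Q^{1/2}T=VQ^{1/2}$. Put $s=s(V)$, $U=Vs+1-s$ and $C=sQ^{1/2}$. By Lemma \ref{lem:support}, $U$ is a unitary with a faithful normal invariant state.

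Let $y(\bn)=T^{n_i}x$ and $y'=Py$. Then $\theta_iy'=Ty'$, and $Ay=PAy=Ay'$ by tightness. The function $z=Cy$ satisfies $z(\bn)=U^{n_i}Cx$, so $z\in\K_0$ by Lemma \ref{lem:examples}(c). Since $VQ^{1/2}y'=\theta_iQ^{1/2}y'$, \eqref{eq:supp} yields
\[
Q^{1/2}y'=sQ^{1/2}y'=Pz=z.
\]
For $\eps>0$ let $p$ be the spectral projection of $Q$ for $[0,\eps]$, and write $1=p+RQ^{1/2}$ with $R\in\M$. As $\theta_iz=Uz$, for every $l\in\N$ we have
\[
Ay=\theta_i^{-l}AT^ly'=\theta_i^{-l}AT^lpy'+AT^lRU^{-l}z.
\]
The last term has the required form. Because $\omega_{y'}$ is normal,
\[
\inf_l\|AT^lpy'\|_\K^2\le\operatorname{LIM}_l\,\omega_{y'}(pT^{*l}A^*AT^lp)=\omega_{y'}(pQp)\le\eps\|y'\|_\K^2 .\qedhere
\]
\end{proof}

We can now prove our main convergence theorem.

\begin{theorem}\label{thm:main}
Let $\M$ be a von Neumann algebra, let $T_1,\dots,T_m\in\M$ be power bounded, and let $A_1,\dots,A_{m-1}\in\M$ satisfy \textup{(A2$_\M$)}. If $\alpha$ is admissible, then the averages \eqref{eq:ent} converge strongly. In particular, if $\M$ is finite, this holds for all power bounded $T_j\in\M$ and all $A_j\in\M$.
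\end{theorem}

\begin{proof}
To prove convergence at a vector $x$, we may pass to the von Neumann algebra generated by the $T_j$ and $A_j$, and restrict it to the cyclic subspace of $x$. So assume that $\M_*$ is separable. Write $F(\bn)$ for the product in \eqref{eq:ent}.

\emph{Step 1: a common state.} Let $s=s(T_m)$. Apply Lemma \ref{lem:approx} to the $m$ tight pairs
\begin{equation}\label{eq:pairs}
(A_1,T_1),\ \dots,\ (A_{m-1},T_{m-1}),\ (1,T_ms).
\end{equation}
We obtain unitaries $U_1,\dots,U_m$ with faithful normal invariant states $\ph_1,\dots,\ph_m$. As in Connes' matrix trick, embed $\M$ diagonally in the algebra $\tilde\M$ of $m\times m$ matrices over $\M$, and put
\[
\ph(b)=\frac1m\sum_j\ph_j(b_{jj}),\qquad u=\operatorname{diag}(U_1,\dots,U_m).
\]
Then $\ph$ is a faithful normal $u$-invariant state, and $U_j^n=\sum_le_{lj}u^ne_{jl}$ in terms of the matrix units. Let $H$ be the GNS space of $\ph$. Its cyclic vector $\Omega$ is separating. For bounded sequences, strong convergence in any faithful normal representation is therefore equivalent to convergence at $\Omega$. So it suffices to show that $\E_NF(\bn)\Omega$ converges.

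Let $(\sigma_t)$ be the modular group of $\ph$, and let $\A\subset\tilde\M$ be the $*$-algebra of its entire elements. We use the following facts \cite[Chapter VIII]{T}. The space $\A\Omega$ is dense in $H$. The triple $(\A,\ph,\sigma_{-\ii})$ is a KMS algebra. The group $\U(\A)$ consists of the unitaries fixed by $(\sigma_t)$, and these are the unitaries leaving $\ph$ invariant. Finally, $\|ba\Omega\|\le\|\sigma_{\ii/2}(a)\|\,\|b\Omega\|$ for $a\in\A$ and $b\in\tilde\M$. Since $\sigma_{\ii/2}$ is multiplicative and fixes $\U(\A)$, every monomial $W$ over $\A$ has a constant $C_W$ with
\begin{equation}\label{eq:bdd}
\|bW(\bn)\Omega\|\le C_W\|b\Omega\|\qquad(b\in\tilde\M,\ \bn\in\Z^k).
\end{equation}

\emph{Step 2: the choice of $\mu$.} Suppose that convergence fails. Then there are $\delta>0$ and $N_l,N_l'\to\infty$ with $\|\E_{N_l}F\Omega-\E_{N'_l}F\Omega\|\ge\delta$. Taking limits along a fixed free ultrafilter, put
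\[
\mu=\lim_l\tfrac12(\E_{N_l}+\E_{N_l'}),\qquad\Lambda(y)=\lim_l\|\E_{N_l}y-\E_{N_l'}y\|.
\]
Form $\K$ from $H$ and $\mu$. Since $\Lambda(y)\le2\|y\|_\K$, $\Lambda$ extends to a continuous seminorm on $\K$. It vanishes on all vectors $\theta_iy-y$, and $\Lambda(F\Omega)\geq\delta$.

For $0\le j\le m$, let $\W_j\subset\K$ be the closed span of the functions $W(\cdot)\Omega$, with $W$ a monomial over $\A$ of type $\alpha(j)\dots\alpha(1)$. By Theorem \ref{thm:kms}, $\Lambda$ vanishes on $\W_m$. Each $\W_j$ is shift invariant. By \eqref{eq:bdd} it lies in $\K_0$, and by \eqref{eq:bdd} and the density of $\A\Omega$ it is invariant under $\tilde\M$.

Multiplication by $u^{n_{\alpha(j)}}$ maps $\W_{j-1}$ into $\W_j$. Hence so does multiplication by $BU_j^{n_{\alpha(j)}}C$ for $B,C\in\M$. If $(A,T)$ is the $j$th pair in \eqref{eq:pairs}, then \eqref{eq:bdd} gives
\[
\big\|(AT^{n_{\alpha(j)}}-BU_j^{n_{\alpha(j)}}C)W(\bn)\Omega\big\|_\K\le C_W\big\|(AT^{n_{\alpha(j)}}-BU_j^{n_{\alpha(j)}}C)\Omega\big\|_\K .
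\]
The right side can be made arbitrarily small by Lemma \ref{lem:approx}. So multiplication by $AT^{n_{\alpha(j)}}$, which is bounded on $\K$, also maps $\W_{j-1}$ into $\W_j$.

\emph{Step 3: the last operator.} Put $i=\alpha(m)$. By Step 2,
\[
y(\bn)=A_{m-1}T_{m-1}^{n_{\alpha(m-1)}}\cdots A_1T_1^{n_{\alpha(1)}}\Omega
\]
defines an element of $\W_{m-1}$. The operator $T_m\theta_i$ is power bounded on $\K$. By the mean ergodic theorem, the vectors
\[
y_K=\frac1K\sum_{h=1}^K(T_m\theta_i)^hy\in\W_{m-1}
\]
converge to a fixed vector of $T_m\theta_i$, which lies in $\K_0$. So $\|(1-s)y_K\|_\K\to0$ by \eqref{eq:supp}. The function $T_m^{n_i}y_K(\bn)$ is an average of translates of $F\Omega$, and $T_m^{n_i}sy_K(\bn)$ belongs to $\W_m$ by Step 2. Therefore
\[
\delta\le\Lambda(T_m^{n_i}y_K)=\Lambda\big(T_m^{n_i}(1-s)y_K\big)\le2\sup_n\|T_m^n\|\,\|(1-s)y_K\|_\K\to0,
\]
a contradiction. The assertion on finite algebras follows from Lemma \ref{lem:examples}(b).
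\end{proof}

In this generality the limit cannot be expressed through eigenprojections as in \cite{EK}, as $U^nU^{-n}$ shows for a unitary $U$ without eigenvalues.

We turn to Banach spaces and arbitrary partitions. If $T$ has relatively weakly compact orbits, the Jacobs--Glicksberg--de Leeuw theorem (see \cite[Theorem 2]{EK}) gives $X=X_r(T)\oplus X_s(T)$. Here $X_r(T)$ is the closed span of the eigenvectors with unimodular eigenvalues, and $x\in X_s(T)$ if and only if $T^nx\to0$ weakly along a set of density one. Consider the following condition.
\begin{itemize}
\item[(A2$'$)] For $j<m$ and $x\in X_s(T_j)$, we have $\frac1N\sum_{n=1}^N\|A_jT_j^nx\|\to0$.
\end{itemize}
It follows from (A2), because weak and norm convergence agree on compact sets. It is strictly weaker: take the right shift on $\ell^2(\Z)$ and the projection onto the coordinates indexed by squares.

\begin{theorem}\label{thm:banach}
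On any Banach space, \textup{(A1)} and \textup{(A2$'$)} imply strong convergence of \eqref{eq:ent} for every $\alpha$.
\end{theorem}

\begin{proof}
Call a bounded function $F:\N^k\to\LL(X)$ good if $\E_N\chi(\bn)F(\bn)$ has a strong limit $\hat F(\chi)$ for every character $\chi$ of $\Z^k$. The function $T_m^{n_{\alpha(m)}}$ is good by (A1). Let $F$ be good, $j<m$ and $i=\alpha(j)$, and consider $\E_N\chi(\bn)F(\bn)A_jT_j^{n_i}x$. For $x\in X_s(T_j)$ this tends to $0$ by (A2$'$). If $T_jx=\lambda x$ with $|\lambda|=1$, we absorb the eigenvalue as in \cite{EK} and obtain the limit $\hat F(\chi')A_jx$, where $\chi'(\bn)=\lambda^{n_i}\chi(\bn)$. By density, $F(\bn)A_jT_j^{n_i}$ is good. Apply this for $j=m-1,\dots,1$.
\end{proof}

\begin{remark}
For power bounded operators on a Hilbert space $H$, (A2$'$) is equivalent to (A2$_{\LL(H)}$). One direction follows from Theorem \ref{thm:banach} and Proposition \ref{prop:nec}. Conversely, let $(A,T)$ be $\LL(H)$-tight and $x\in X_s(T)$. Every cluster point of \eqref{eq:tight} for $\omega=\omega_x$ is normal and vanishes on rank one operators, so it is zero. Evaluating at $b=1$ gives (A2$'$).
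\end{remark}

\section{The non-admissible case}\label{sec:counter}

Divergence in a finite algebra for a block of size four follows from \cite[Theorem 2.1]{AET}, which uses a group construction. The obstruction $121212$ appears to be new. The following matrix construction handles both.

\begin{theorem}\label{thm:counter}
If $\alpha$ is not admissible, there are unitaries $T_1,\dots,T_m$ in the hyperfinite $\mathrm{II}_1$ factor such that, with all $A_j=1$, the traces of the averages \eqref{eq:ent} diverge.
\end{theorem}

Setting the superfluous unitaries equal to $1$, we only need to treat the words $1111$ and $121212$. Accordingly, let $(q,k)$ be $(4,1)$ or $(6,2)$. For $j\in\Z/q\Z$, let $[j]\in\{1,\dots,k\}$ be its residue modulo $k$.

A \emph{tuple} is a family $\bu=(u_j)_{j\in\Z/q\Z}$ of unitary matrices of one size. Its \emph{multiples} are the tuples $(u_j\otimes1)$. We use the distance $\max_j\|u_j-v_j\|$, and write $\cong$ for simultaneous unitary equivalence. With $\tr$ the normalised trace, put
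\[
W_\bu(\bn)=u_1^{n_{[1]}}\cdots u_q^{n_{[q]}},\qquad c_N(\bu)=\re\E_N\tr W_\bu(\bn).
\]
The function $c_N$ is $qN$-Lipschitz. For $L\in\N$, let $G_L$ be the finite group generated by the following isometric operations on tuples:
\begin{itemize}
\item the rotation $(u_j)\mapsto(u_{j+1})$ and the reflection $(u_j)\mapsto(u_{3-j}^{-1})$;
\item the phase changes $(u_j)\mapsto(z_ju_j)$, where $z_j^L=1$ and $\prod_{[j]=i}z_j=1$ for every $i$.
\end{itemize}
The phase changes form a normal subgroup. Each operation alters $\tr W_\bu$ at most by a permutation of the variables and complex conjugation, so it preserves $c_N$. Call $\bu$ \emph{$L$-symmetric} if $u_j^L=1$ for all $j$ and $g\bu\cong\bu$ for all $g\in G_L$.

\begin{lemma}\label{lem:twist}
Every $L$-symmetric tuple $\bu$ has a multiple $\tilde\bu$ for which there are unitaries $h_j$, with $h_j$ commuting with $\tilde u_j$, such that
\[
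\tilde u_1^{n_{[1]}}h_1\cdots\tilde u_q^{n_{[q]}}h_q=1\qquad(\bn\in\Z^k).
\]
\end{lemma}

\begin{proof}
Let $(a,b)=(u_1,u_2)$. By symmetry,
\[
(u_j,u_{j+1})\cong(a,b)\cong(b^{-1},a^{-1})\cong(\lambda a,\lambda'b)
\]
for all $j$ and all $L$th roots of unity $\lambda,\lambda'$. Put
\[
(t_1,\dots,t_q)=\begin{cases}(a,b,b^{-1},a^{-1}),&q=4,\\(a,b,1,b^{-1},a^{-1},1),&q=6,\end{cases}
\qquad\gamma_j=t_j\otimes\dots\otimes t_{j+q/2-1}.
\]
For the tuple $(t_j)$ and each of its rotations, $W$ is identically $1$. Hence $W_\gamma=1$.

The pair $(\gamma_j,\gamma_{j+1})$ is the tensor product of $q/2$ consecutive pairs $(t_l,t_{l+1})$. The one with $l\equiv1\pmod{q/2}$ is $(a,b)$ or $(b^{-1},a^{-1})$. Each of the others consists of two commuting unitaries whose eigenvalues are $L$th roots of unity. Diagonalising these shows that $(\gamma_j,\gamma_{j+1})$ is equivalent to a direct sum of pairs $(\lambda a,\lambda'b)$. So it is equivalent to $(\tilde u_j,\tilde u_{j+1})$, where $\tilde\bu$ is the multiple of $\bu$ of the same size as $\gamma$.

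Choose unitaries $g_j$, $j\in\Z/q\Z$, with $g_j\tilde u_jg_j^*=\gamma_j$ and $g_j\tilde u_{j+1}g_j^*=\gamma_{j+1}$. Then $h_j=g_{j-1}^*g_j$ commutes with $\tilde u_j$, and $\tilde u_j^nh_j=g_{j-1}^*\gamma_j^ng_j$. The product telescopes to $g_0^*W_\gamma(\bn)g_q=1$.
\end{proof}

\begin{lemma}\label{lem:perturb}
There are absolute constants $c,C,N_0>0$ with the following property. Let $\bu$ be $L$-symmetric and $N\ge N_0$. For every sufficiently large multiple $L'$ of $L$ there are $L'$-symmetric tuples $\bu^+,\bu^-$, each within $C/N+3\pi/L$ of a multiple of $\bu$, with
\[
|c_N(\bu^+)|>2c,\qquad|c_N(\bu^-)|<c.
\]
\end{lemma}

\begin{proof}
In Lemma \ref{lem:twist} write $h_j=e^{\ii H_j}$, where $H_j$ is self-adjoint, commutes with $\tilde u_j$ and has norm at most $\pi$. Put $v_j=\tilde u_je^{2\ii H_j/N}$ and $f=\tr W_\bv$. Since $\|v_j^n-\tilde u_j^nh_j\|\le\pi|2n/N-1|$, we have
\[
\re f(\bn)\ge\psi(\bn/N),\qquad\text{where }\psi(x)=1-q\pi\max_i|2x_i-1|.
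\]
The function $\psi$ is continuous and equals $1$ at $(\frac12,\dots,\frac12)$. So we can fix a product of Fej\'er kernels centred at this point, $p(x)=\sum_\bl p_\bl e^{2\pi\ii\,\bl\cdot x}\geq0$, with $\int_{[0,1]^k}p\psi>\frac12$. Its coefficients are real. Put $\hat f(\bl)=\E_Ne^{2\pi\ii\,\bl\cdot\bn/N}f(\bn)$. For $N$ above an absolute constant,
\[
\sum_\bl p_\bl\re\hat f(\bl)=\E_N\,p(\bn/N)\re f(\bn)\geq\E_N(p\psi)(\bn/N)>\tfrac12.
\]
With $c=(4\sum|p_\bl|)^{-1}$, some $\bl$ with $p_\bl\ne0$ has $|\re\hat f(\bl)|>2c$. On the other hand, fix an integer $R>c^{-2}$. For $N\ge R$, Bessel's inequality gives $|\hat f(\bl)|<c$ for some $\bl\in\{1,\dots,R\}^k$.

Multiplying $v_i$ by $e^{2\pi\ii l_i/N}$ for $i=1,\dots,k$ produces a tuple at which $c_N$ equals $\re\hat f(\bl)$. Both choices of $\bl$ are bounded by an absolute constant. We thus obtain tuples $\bv^\pm$ within $O(1/N)$ of $\tilde\bu$ satisfying the two strict inequalities. For large $L'$, all this persists after rounding the eigenvalues to $L'$th roots of unity. So we may assume that $(v_j^\pm)^{L'}=1$ and that the distance is at most $C/N$.

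The tuple $\bigoplus_{g\in G_{L'}}g\bv^\pm$ is $L'$-symmetric and has the same value of $c_N$ as $\bv^\pm$. Any phase change can be approximated within $3\pi/L$ by one in $G_L$: in each class $\{j:[j]=i\}$, round all phases but one, and let the product condition determine the last. Hence each $g\bv^\pm$ is within $C/N+3\pi/L$ of $g'\tilde\bu\cong\tilde\bu$ for some $g'\in G_L$. Conjugating the summands accordingly gives $\bu^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Start with the $1$-symmetric scalar tuple $\bu^{(0)}=(1,\dots,1)$. For $r\ge1$, obtain an $L_r$-symmetric tuple $\bu^{(r)}$ from $\bu^{(r-1)}$ by Lemma \ref{lem:perturb} with $N=N_r$, using the sign $+$ for even $r$ and $-$ for odd $r$. Once $N_r$ is fixed, put $\eps_r=2^{-r}c/(4qN_r)$. Choose $L_r$ so large that $3\pi/L_r\le\eps_r/2$, and then $N_{r+1}>N_r$ with $C/N_{r+1}\le\eps_r/2$.

Then $\bu^{(r+1)}$ is within $\eps_r$ of a multiple of $\bu^{(r)}$. In the UHF algebra defined by these embeddings, the tuples converge to a tuple of unitaries $\bu$, and
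\[
|c_{N_r}(\bu)-c_{N_r}(\bu^{(r)})|\le qN_r\sum_{l\ge r}\eps_l\le c/4.
\]
So $|c_{N_r}(\bu)|$ exceeds $7c/4$ for even $r$ and is below $5c/4$ for odd $r$. The weak closure of the UHF algebra in its trace representation is the hyperfinite $\mathrm{II}_1$ factor.
\end{proof}

We can now say exactly when no compactness is needed.

\begin{theorem}\label{thm:class}
For a von Neumann algebra $\M$ and a partition $\alpha$, the following are equivalent.
\begin{itemize}
\item[(a)] The averages \eqref{eq:ent} converge strongly for all power bounded $T_j\in\M$ and all $A_j\in\M$.
\item[(b)] They converge weakly for all unitaries $T_j\in\M$, with all $A_j=1$.
\item[(c)] The map $\alpha$ is injective, or $\alpha$ is admissible and $\M$ is finite, or $\M$ is finite of type $\mathrm I$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (c). If $\alpha$ is injective, \eqref{eq:ent} is a product of ordinary ergodic averages and fixed operators. The second case is Theorem \ref{thm:main}. In the third, $\M$ is a direct product of algebras of bounded measurable matrix-valued functions. The averages converge almost everywhere by Theorem \ref{thm:banach} in finite dimensions, and hence strongly by dominated convergence. So (a) holds, and clearly (a) implies (b).

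Suppose that (c) fails. If $\M$ is finite, then $\alpha$ is not admissible and $\M$ has a summand of type $\mathrm{II}_1$. This summand contains the hyperfinite $\mathrm{II}_1$ factor, and Theorem \ref{thm:counter} applies. If $\M$ is not finite, it has a summand containing $\LL(\ell^2(\Z))$. Some letter occurs twice, and we use a variant of \cite[Proposition 1]{EK}. Let $V$ be the right shift, let $D$ be diagonal with entries $d_n=\pm1$ having no Ces\`aro limit, and put $U=DV^{-1}D$. Then $U^nV^n\delta_0=d_0d_n\delta_0$, so the averages diverge weakly. In both cases, extending the unitaries by $1$ on the complementary summand shows that (b) fails.
\end{proof}

\section{Application to multiple ergodic averages}\label{sec:mult}

Let $\beta$ be a trace-preserving automorphism of a finite von Neumann algebra. The averages $\frac1N\sum_{n\le N}\beta^n(a)\beta^{2n}(b)$ are known to converge if $\beta$ is ergodic, see Fidaleo \cite{F3} and Austin, Eisner, Tao \cite{AET}, or asymptotically abelian \cite{AET}. Fidaleo \cite{F4} treats certain non-ergodic systems by reduction theory. At the end of their introduction, Austin, Eisner and Tao ask whether convergence holds for all non-ergodic systems, and whether it holds for commuting automorphisms. Both answers are positive, even without a trace.

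\begin{corollary}\label{cor:mult}
Let $\beta_1,\dots,\beta_m$ be commuting $*$-automorphisms of a von Neumann algebra $\M$ preserving a faithful normal state. Suppose that every block of $\alpha$ has at most two elements. Then, for all $a_1,\dots,a_m\in\M$, the averages
\[
\E_N\prod_{j=1}^m\big(\beta_1^{n_{\alpha(1)}}\cdots\beta_j^{n_{\alpha(j)}}\big)(a_j),
\]
with the factors ordered from left to right, converge strongly. In particular,
\[
\frac1N\sum_{n=1}^N\beta^n(a)\gamma^n(b)
\]
converges strongly for all $a,b\in\M$ and all commuting $*$-automorphisms $\beta,\gamma$ preserving the state.
\end{corollary}

\begin{proof}
In the crossed product $\M\rtimes\Z^m$, the $\beta_j$ are implemented by commuting unitaries $u_j$. These preserve the faithful normal state obtained by composing the given one with the canonical conditional expectation. Number the blocks of $\alpha$ in the order of their least elements, and put $v_i=\prod_{\alpha(j)=i}u_j^{-1}$. The product in the statement equals
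\[
u_1^{n_{\alpha(1)}}a_1\cdots u_m^{n_{\alpha(m)}}a_m\,v_k^{n_k}\cdots v_1^{n_1}.
\]
Each letter occurs at most three times. For $i<j$, the subword formed by $i$ and $j$ has length at most six, and it begins and ends with $i$. So the word is admissible, and Theorem \ref{thm:main} applies by Lemma \ref{lem:examples}(c). For the last assertion take $m=2$, $k=1$, $\beta_1=\beta$ and $\beta_2=\beta^{-1}\gamma$.
\end{proof}

The bound on the block size is sharp, since the averages of $\beta^n(a_1)\beta^{2n}(a_2)\beta^{3n}(a_3)$ can diverge \cite[Theorem 2.1]{AET}. For a single automorphism, the averages in Corollary \ref{cor:mult} were considered in \cite[Section 4]{EK} under a compactness assumption on the $a_j$, and for pair partitions in \cite{F2} under almost periodicity.

\section{Continuous time}\label{sec:cont}

The version for semigroups follows from the discrete one.

\begin{corollary}
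Let $T_1(\cdot),\dots,T_m(\cdot)$ be bounded $C_0$-semigroups in a von Neumann algebra $\M$, and let $A_1,\dots,A_{m-1}\in\M$. Suppose that $(A_j,T_j(1))$ is $\M$-tight for $j<m$, which is automatic if $\M$ is finite. If $\alpha$ is admissible, then
\[
\frac1{t^k}\int_{[0,t]^k}T_m(s_{\alpha(m)})A_{m-1}\cdots A_1T_1(s_{\alpha(1)})\,ds
\]
converges strongly as $t\to\infty$.
\end{corollary}

\begin{proof}
By boundedness it suffices to average over $[1,N+1)^k$ with $N\in\N$. Write $s=\bn+\br$ with $\br\in[0,1)^k$. For fixed $\br$ and a vector $x$, the average over $\bn$ has the form \eqref{eq:ent} with the operators $T_j(1)$ and $T_{j+1}(r_{\alpha(j+1)})A_j$, applied to $T_1(r_{\alpha(1)})x$. These pairs are tight, so Theorem \ref{thm:main} gives convergence for each $\br$. Integrate over $\br$ and use dominated convergence.
\end{proof}

\end{document}
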